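\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Mar}{\mathsf{M}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Rea}{Re}

\title{The Martin polynomial of a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Martin polynomial of almost every regular graph of fixed even degree, asymptotically and on the whole complex plane. After normalization, it is a reciprocal gamma function times one explicit linear factor for each short cycle of the graph. This gives the limit laws of the Martin invariant, which counts spanning tree partitions, and of the number of Euler tours. For almost all graphs, both numbers can be approximated deterministically in polynomial time, and the long circuits of a random transition system follow the Poisson--Dirichlet law. The proofs rest on a uniform bound for the coefficients of powers of a zonal polynomial. We also show that every term of the Martin sequence of every primitive $\phi^4$ graph bounds its Feynman period from below.
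\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $k\geq2$ and put $q=2k-1$. We consider $2k$-regular graphs $G$ with $n$ vertices and $m=kn$ edges. A \emph{transition system} of $G$ chooses, at each vertex, a perfect matching of the half-edges at that vertex. There are $(q!!)^n$ transition systems, and each cuts the edge set into closed trails, called \emph{circuits}. The polynomial
\[
 J(G,N)=\sum_{\text{transition systems}}N^{\text{number of circuits}}
\]
equals $N\cdot\mathfrak m(G,N+2)$, where $\mathfrak m$ is the Martin polynomial. For $k=2$, it is $3^n$ times the factor attached to $G$ in the $O(N)$ vector model.

The polynomial $J(G,N)$ vanishes at $N=0$ and at $N=2-2k$. Its derivative at $0$ is the number $r_1(G)$ of Euler tours. Its derivative at $2-2k$ gives the \emph{Martin invariant}
\begin{equation}\label{eq:martin}
 \Mar(G)=\frac{2(-1)^{k-1}}{(k-1)!\,(2k)!}\,J'(G,2-2k).
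\end{equation}
Panzer and Yeats \cite{PY} proved that $\Mar(G)$ counts the partitions of $G\setminus v$ into $k$ spanning trees, for any vertex $v$, and that it shares the symmetries of the Feynman period. They asked how large and how small it can be. They also found that it predicts the period numerically, which raises the question of which features of a graph it measures.

We answer the latter question for almost all graphs. Let $X_l(G)$ be the number of cycles of length $l$ in $G$, and normalize
\[
 F_G(N)=m^{(1-N)/2}\,\frac{J(G,N)}{(q!!)^n}.
\]
For a sequence $X=(X_1,X_2,\ldots)$ of non-negative integers, define
\begin{equation}\label{eq:W}
 U_L(N;X)=\prod_{l=1}^{L}\Big(1+\frac{N-1}{q^l}\Big)^{X_l}e^{(1-N)/2l},
 \qquad
 W_L(N;X)=\frac{\sqrt\pi}{\Gamma(N/2)}\,U_L(N;X).
\end{equation}
Let $\xi_1,\xi_2,\ldots$ be independent Poisson variables with means $q^l/2l$, and put $\xi^\circ=(0,0,\xi_3,\xi_4,\ldots)$. For $X=\xi^\circ$, the functions \eqref{eq:W} converge almost surely as $L\to\infty$. We call the limits $U^\circ$ and $W^\circ$. They are random entire functions.

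In this introduction, $G$ is uniformly distributed over the simple $2k$-regular graphs on $n$ labelled vertices, unless stated otherwise. \emph{Almost all} means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
For all $R,\varepsilon>0$,
\[
 \lim_{L\to\infty}\ \limsup_{n\to\infty}\ \Pr\Big(\sup_{\abs N\leq R}\big\lvert F_G(N)-W_L(N;X(G))\big\rvert>\varepsilon\Big)=0.
\]
The function $F_G$ converges in distribution to $W^\circ$, locally uniformly on $\mathbb C$. The first and second moments of its values and derivatives converge to those of $W^\circ$.
\end{theorem}

For $k=2$, the primitive $\phi^4$ graphs (the cyclically $6$-edge connected ones) are simple, and almost all simple graphs are primitive \cite{Wor}. So the theorem and its consequences hold equally for a random primitive graph.

\subsection{Spanning tree partitions and Euler tours}

Differentiating at the zeros of $1/\Gamma(N/2)$ gives two counting results.

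\begin{corollary}\label{cor:counts}
In distribution, and with convergence of means and variances,
\[
 \frac{m^{q/2}\,\Mar(G)}{(q!!)^n}\longrightarrow\frac{\sqrt\pi}{(2k)!}\,U^\circ(2-2k),
 \qquad
 \frac{m^{1/2}\,r_1(G)}{(q!!)^n}\longrightarrow\frac{\sqrt\pi}{2}\,U^\circ(0).
\]
Both limits are almost surely positive.
\end{corollary}

For a primitive $\phi^4$ graph this reads, in the sense of Theorem~\ref{thm:main},
\begin{equation}\label{eq:phi4}
 \Mar(G)\approx\frac{\sqrt{2\pi}\,e^{9/4}}{96}\cdot\frac{3^n}{n^{3/2}}\cdot\prod_{l=3}^{L}\big(1-3^{1-l}\big)^{X_l(G)}e^{3/2l}.
\end{equation}
Each triangle lowers the Martin invariant by a factor $8/9$, each $4$-cycle by $26/27$, and so on. Nothing else matters at leading order. The standard deviation of $\Mar(G)$, divided by its mean, tends to $0.278\ldots$

Conversely, the short cycles can be read off from the zeros of the polynomial.

\begin{corollary}\label{cor:zeros}
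Fix an odd integer $R>0$ and $0<\varepsilon<1$. For almost all $G$, every zero of $J(G,N)$ with $\abs N\leq R$ lies within $\varepsilon$ of an even integer $N_0\leq0$. Counted with multiplicity, the number of zeros within $\varepsilon$ of $N_0\in(-R,0]$ is $1+X_l(G)$ if $N_0=1-q^l$ for some $l\geq1$, and it is $1$ otherwise.
\end{corollary}

Counting Euler tours exactly is $\#$P-complete, even for $4$-regular graphs \cite{GS}. Our estimates are strong enough to continue \eqref{eq:phi4} to any precision.

\begin{theorem}\label{thm:algorithm}
There is a deterministic algorithm with input $(G,\varepsilon)$ and running time polynomial in $n$ and $1/\varepsilon$ that has the following property. For almost all $G$, simultaneously for all $\varepsilon>0$, it computes $\Mar(G)$ and $r_1(G)$ with relative error at most $\varepsilon$.
\end{theorem}

\subsection{Circuit lengths}

The polynomial $J$ records only the number of circuits, but the method also controls their lengths. These form a partition $\mu$ of $m$. Write $c_l(\mu)$ for the number of parts equal to $l$. Let $\nu_G$ be the law of $\mu$ for a uniformly random transition system of the fixed graph $G$, and let $\nu$ be the Ewens distribution with parameter $1/2$ on partitions of $m$.

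Define a law $\nu_{G,L}$ in two steps. First draw $c_1,\ldots,c_L$ independently, with $c_l$ binomial with $X_l(G)$ trials and success probability $q^{-l}$. Then draw $\mu$ from $\nu$ conditioned on these values, or arbitrarily if they are impossible.

\begin{theorem}\label{thm:lengths}
In total variation distance, $\lim_{L\to\infty}\limsup_{n\to\infty}\E\,d_{\mathrm{TV}}(\nu_G,\nu_{G,L})=0$.
\end{theorem}

The large parts of an Ewens partition have a Poisson--Dirichlet limit, also when the numbers of small parts are prescribed \cite{ABT}. So on almost every individual graph, the circuit lengths divided by $m$ follow the Poisson--Dirichlet law with parameter $1/2$.

\subsection{Feynman integrals}

Let $G$ be a primitive $\phi^4$ graph with $\ell+2$ vertices. Then $G\setminus v$ has $\ell$ loops and $2\ell$ edges. In terms of its Symanzik polynomial $\Psi$, the period is
\[
 \Per(G\setminus v)=\int_{(0,\infty)^{2\ell-1}}\frac{dx_2\cdots dx_{2\ell}}{\Psi^2}\bigg|_{x_1=1}.
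\]
The \emph{Martin sequence} consists of the invariants $\Mar(G^{[r]})$, where $G^{[r]}$ has $r$ parallel copies of each edge of $G$.

The data of \cite{PY} show that graphs with a small Martin invariant have a large period. Balduf and Shaban \cite{BS} found numerically that short cycle counts predict the period too, and \eqref{eq:phi4} explains why these two predictors carry the same kind of information. The next theorem proves a one-sided form of the observation of \cite{PY}, for every graph.

\begin{theorem}\label{thm:period}
For every primitive $\phi^4$ graph $G$ with $\ell+2$ vertices and every $r\geq1$,
\[
 \Per(G\setminus v)^r\cdot\Mar(G^{[r]})\geq\Big(\frac{(2r)!}{r!}\Big)^{2\ell-2}.
\]
In particular, $\Per(G\setminus v)\geq4^{\ell-1}/\Mar(G)$.
\end{theorem}

\subsection{Earlier work and method}

The closest earlier result is due to Balduf and Th\"urigen \cite{BT}. They computed the asymptotics of the \emph{sum} of $J(G,N)$, and of $\Mar(G)$, over all primitive $\phi^4$ graphs of a given size. Limit laws are known for Euler tours of random \emph{directed} graphs \cite{CC}, where the BEST theorem provides a determinant, and for spanning trees of random cubic graphs \cite{GKW}. We know of no earlier limit law for the Martin invariant or for undirected Euler tours.

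The passage from two moments to a product over cycles is the small subgraph conditioning of Robinson and Wormald \cite{RW} and Janson \cite{Jan}. A version for holomorphic functions appears in \cite{CWZ}, and cycle-weighted $2$-factors are treated in \cite{AH}.

The difficulty in our problem is the second moment. At negative $N$, the terms of $J(G,N)$ have both signs, and they cancel to a polynomially small fraction of their total size. We expand in the spherical functions of perfect matchings, which writes the second moment as a sum of non-negative terms. Harmonic analysis was used for related cycle statistics, averaged over the graph, by Gamburd \cite{Gam} and by Chmutov and Pittel \cite{CP}. Our main new step is Theorem~\ref{thm:bound}, a uniform exponential bound on the terms of the expansion. The proof of Theorem~\ref{thm:period} adapts Gurvits's method of eliminating the variables of a stable polynomial one at a time \cite{Gur}.

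\subsection{Conclusions}

On a typical graph, the entire Martin polynomial is governed by the short cycles, including the signed evaluation that counts spanning tree partitions. The limit $U^\circ(2-2k)$ is unbounded, as one sees by setting $\xi_3=\cdots=\xi_L=0$. So the largest Martin invariant exceeds the mean by a factor that tends to infinity. We do not determine the exact extremes.

Two further questions of \cite{PY} are not settled here. We do not decide whether the Martin sequence is a perfect period invariant, and we do not derive the exponent of the power law between $\Mar(G)$ and the period. Also, our limit law covers only the first term of the Martin sequence, since the multigraphs $G^{[r]}$ are far from typical.

Sections~\ref{sec:zonal} and~\ref{sec:overlap} prepare the proofs in Sections~\ref{sec:moments}--\ref{sec:lengths}. Section~\ref{sec:periods} is independent of them.

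\section{Matchings and zonal polynomials}\label{sec:zonal}

Let $\MM$ be the set of the $(2m-1)!!$ perfect matchings of $2m$ points. The union of $\sigma,\tau\in\MM$ consists of alternating cycles, and their half-lengths form a partition $\mu(\sigma,\tau)$ of $m$. We write $\#\mu$ for the number of parts. For fixed $\tau$ and uniform $\sigma$, the law of $\mu(\sigma,\tau)$ is the Ewens distribution $\nu$.

We identify the points with the half-edges at $n$ vertices of degree $2k$. A matching $G\in\MM$ is then a $2k$-regular multigraph. The transition systems form the subset $\TT\subset\MM$ of matchings that pair only half-edges at a common vertex, and
\[
 J(G,N)=\sum_{\tau\in\TT}N^{\#\mu(G,\tau)}.
\]
From now on, $G$ is uniform in $\MM$. This is the pairing model. Its cycle counts $X_1(G),\ldots,X_L(G)$ converge to $\xi_1,\ldots,\xi_L$, with all moments \cite{Bol}. Conditioning on $X_1=X_2=0$, an event whose probability has a positive limit, gives a uniform simple graph.

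Rising and falling factorials are written $(x)_j$ and $x^{\underline j}$.

\begin{lemma}\label{lem:count}
Let $\tau\in\MM$, and let $A$ be a set of $t$ disjoint pairs such that $A\cup\tau$ contains exactly $c$ alternating cycles. Then
\begin{equation}\label{eq:count}
 \E\big[N^{\#\mu(G,\tau)}\mathbf 1_{A\subset G}\big]=N^c\,2^{-t}\,\frac{(N/2)_{m-t}}{(1/2)_m}.
\end{equation}
\end{lemma}
\begin{proof}
The rest of $A\cup\tau$ consists of $m-t$ alternating paths. Complete $A$ one pair at a time. When $i$ paths remain, a given endpoint has $2i-1$ possible partners, and exactly one of them closes a cycle. This contributes a factor $N+2i-2$. Now divide by $(2m-1)!!=2^m(1/2)_m$.
\end{proof}

\subsection{Spherical functions}

For a partition $\lambda$, with arm and leg lengths $a(s)$ and $l(s)$, put
\[
 h_\lambda=\prod_{s\in\lambda}\big(2a(s)+l(s)+1\big),\quad
 h'_\lambda=\prod_{s\in\lambda}\big(2a(s)+l(s)+2\big),\quad
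 C_\lambda(N)=\prod_{(i,j)\in\lambda}(N+2j-i-1).
\]
Let $P_\lambda$ be the monic Jack symmetric function with parameter $2$, and let $p_\mu$ be the power sums. For $\lambda\vdash m$, define
\[
 Y_\lambda=\frac{2^mm!}{h'_\lambda}\,P_\lambda,\qquad d_\lambda=\frac{2^mm!}{h_\lambda h'_\lambda}.
\]
We use the following standard facts, see \cite[VI.10 and VII.2]{Mac} and \cite{Sta}.
\begin{enumerate}
\item[(Z1)] For each $\lambda\vdash m$ there is a real \emph{spherical function} $\omega^\lambda$ on the partitions of $m$, with $\abs{\omega^\lambda}\leq\omega^\lambda(1^m)=1$ and $\omega^{(m)}=1$. The matrices $\Pi_\lambda(\sigma,\tau)=d_\lambda\,\omega^\lambda(\mu(\sigma,\tau))$ are mutually orthogonal projections on $\mathbb C^\MM$, and their sum is the identity.
\item[(Z2)] We have $p_\mu=\sum_\lambda\omega^\lambda(\mu)Y_\lambda$. In particular, $p_1^m=\sum_\lambda Y_\lambda$.
\item[(Z3)] Setting every power sum equal to $N$ sends $Y_\lambda$ to $d_\lambda C_\lambda(N)$.
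\item[(Z4)] The monomial coefficients of $P_\lambda$ are non-negative. Its degree in $x_1$ is $\lambda_1$, with leading coefficient $P_{(\lambda_2,\lambda_3,\ldots)}(x_2,x_3,\ldots)$.
\item[(Z5)] The product $p_1P_\kappa$ is a combination of the $P_\lambda$ where $\lambda$ is $\kappa$ with one cell added. If the cell is added to the first row, the coefficient is $1$.
\end{enumerate}
The first three facts imply, for all $\sigma,\tau\in\MM$,
\begin{equation}\label{eq:expansions}
 Y_\lambda=\sum_{\sigma'\in\MM}\Pi_\lambda(\tau,\sigma')\,p_{\mu(\tau,\sigma')},
 \qquad
 N^{\#\mu(\sigma,\tau)}=\sum_\lambda C_\lambda(N)\,\Pi_\lambda(\sigma,\tau).
\end{equation}
In particular, $Y_{(m)}$ is the mean of $p_\mu$ under $\nu$. For example, $Y_{(2)}=(p_1^2+2p_2)/3$.

We write $[Y_\lambda]f$ for a coefficient in the basis $Y_\lambda$, and $f\preceq g$ if $[Y_\lambda]f\leq[Y_\lambda]g$ for all $\lambda$. The next lemma is also standard. It shows that multiplication by $Y_\kappa$ preserves this order.

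\begin{lemma}\label{lem:positive}
All coefficients $[Y_\lambda]Y_\kappa Y_\rho$ are non-negative. They vanish unless $\kappa\subseteq\lambda$.
\end{lemma}
\begin{proof}
Split the points into two sets, of sizes $2\abs\kappa$ and $2\abs\rho$, and consider only matchings that respect the split. By \eqref{eq:expansions} and (Z2), the coefficient is
\[
 \sum_\sigma(\Pi_\kappa\otimes\Pi_\rho)(\tau,\sigma)\,\omega^\lambda(\mu(\sigma,\tau))
\]
for any such $\tau$. Summed over $\tau$, this is the trace of a product of two positive semidefinite matrices, so it is non-negative. It follows that $Y_\kappa Y_\rho\preceq p_1^{\abs\rho}Y_\kappa$, and (Z5) gives the second claim.
\end{proof}

\section{Two transition systems}\label{sec:overlap}

Let $\tau$ and $\tau'$ be independent and uniform in $\TT$. All our second moments are expressed through the numbers
\[
 w_\lambda=\E\,\omega^\lambda(\mu(\tau,\tau')),\qquad\lambda\vdash m.
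\]
If $u\in\mathbb C^\MM$ is the uniform probability vector on $\TT$, then
\begin{equation}\label{eq:wnorm}
 \norm{\Pi_\lambda u}^2=d_\lambda w_\lambda.
\end{equation}
Hence $0\leq w_\lambda\leq1$. The transitions at different vertices are independent, so the mean of $p_{\mu(\tau,\tau')}$ is a product of $n$ factors $Y_{(k)}$. By (Z2),
\begin{equation}\label{eq:power}
 Y_{(k)}^n=\sum_{\lambda\vdash m}w_\lambda Y_\lambda.
\end{equation}
Let $j(\lambda)=\abs\lambda-\lambda_1$ be the number of cells below the first row.

\subsection{A uniform bound}

\begin{theorem}\label{thm:bound}
Put $\theta=(1+\frac1{6k})^{-1/k}<1$. Then $w_\lambda\leq\theta^{j(\lambda)}$ for all $n\geq1$ and all $\lambda\vdash kn$.
\end{theorem}

We prove this by removing one vertex at a time. Suppose $n\geq2$, fix $\lambda\vdash m$, and write $j=j(\lambda)$. For $\kappa\vdash m-k$, define
\[
 a_\kappa=[Y_\lambda]\,Y_{(k)}Y_\kappa,\qquad b_\kappa=[Y_\lambda]\,p_1^kY_\kappa.
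\]
Lemma~\ref{lem:positive} and (Z2) give $0\leq a_\kappa\leq b_\kappa$ and $\sum_\kappa b_\kappa=1$. Both numbers vanish unless $\kappa\subseteq\lambda$. We need two estimates: the weights $a_\kappa$ lose mass of order $j/m$, and the weights $b_\kappa$ change the value of $j$ with probability of at most the same order.

\begin{lemma}\label{lem:loss}
We have $\sum_\kappa a_\kappa\leq1-\frac{2j}{3m}$.
\end{lemma}
\begin{proof}
Comparing the coefficients of $x_1^k$ shows that $[Y_{(k)}]\,Y_{(2)}p_1^{k-2}=1$. So $Y_{(k)}\preceq Y_{(2)}p_1^{k-2}$, and
\[
 \sum_\kappa a_\kappa=[Y_\lambda]\,Y_{(k)}p_1^{m-k}\leq[Y_\lambda]\,Y_{(2)}p_1^{m-2}=\frac{1+2\omega^\lambda(2,1^{m-2})}{3}.
\]
By \eqref{eq:expansions}, we have $\sum_\sigma\omega^\lambda(\mu(\sigma,\tau))N^{\#\mu(\sigma,\tau)}=C_\lambda(N)$. Exactly $m(m-1)$ matchings $\sigma$ have $\#\mu(\sigma,\tau)=m-1$. The coefficient of $N^{m-1}$ therefore gives the value known from \cite{DH},
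\[
 \omega^\lambda(2,1^{m-2})=\frac{\sum_i\lambda_i(\lambda_i-i)}{m(m-1)}\leq\frac{\lambda_1-1}{m-1}\leq1-\frac jm.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stay}
The sum of the $b_\kappa$ with $j(\kappa)\neq j$ is at most $4kj/m$.
\end{lemma}
\begin{proof}
We may assume $4kj<m$. Then $\lambda_1-\lambda_2\geq m-2j\geq k$, so that $k$ cells can be removed from the first row of $\lambda$.

Let $\lambda^-$ be $\lambda$ with the last cell of the first row removed. By (Z5),
\[
 [Y_\lambda]\,p_1Y_{\lambda^-}=\frac{h'_\lambda}{2m\,h'_{\lambda^-}}.
\]
Only the first row contributes to the ratio $h'_\lambda/h'_{\lambda^-}$. The cells with leg length zero contribute $2(\lambda_1-\lambda_2)$ in total, and every other cell contributes a factor larger than $1$. So the coefficient is at least $(\lambda_1-\lambda_2)/m\geq1-2j/m$.

Repeat this $k$ times, and let $\kappa$ be the resulting partition. It has $j(\kappa)=j$, and since $m\geq2k$,
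\[
 b_\kappa\geq\prod_{i=0}^{k-1}\Big(1-\frac{2j}{m-i}\Big)\geq1-\frac{4kj}{m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For $n=1$, only $w_{(k)}=1$ is non-zero. For $n\geq2$, equation \eqref{eq:power} gives $w_\lambda=\sum_\kappa a_\kappa w_\kappa$, where the $w_\kappa$ belong to $n-1$ vertices. Every $\kappa$ that contributes has $j-k\leq j(\kappa)\leq j$. By induction and the two lemmas,
\[
 \frac{w_\lambda}{\theta^j}\leq\sum_\kappa a_\kappa+(\theta^{-k}-1)\sum_{j(\kappa)\neq j}b_\kappa
 \leq1-\frac{2j}{3m}+\frac1{6k}\cdot\frac{4kj}{m}=1.\qedhere
\]
\end{proof}

\subsection{Shapes with a long first row}

\begin{proposition}\label{prop:limit}
For each fixed partition $\rho\vdash j$, we have $w_{(m-j,\rho)}\to q^{-j}$ as $n\to\infty$.
\end{proposition}
\begin{proof}
Evaluate symmetric functions at $(1,y_1/m,\ldots,y_j/m)$, and keep the part of degree $j$ in $y$. By (Z4), the shapes with $j(\lambda)>j$ contribute nothing.

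For $\lambda=(m-j,\rho)$, we have $h'_\lambda\sim2^{m-j}(m-j)!\,h'_\rho$. So by (Z4), the contribution of $Y_\lambda$ tends to $Y_\rho(y)/j!$. The sum of these limits over $\rho\vdash j$ is $p_1(y)^j/j!$. This is also the limit of the contribution of $p_1^m=\sum_\lambda Y_\lambda$. Since all monomial coefficients are non-negative, the shapes with $j(\lambda)<j$ contribute $o(1)$. That remains true after multiplication by $w_\lambda\in[0,1]$.

Two random matchings of $2k$ points have on average $k/q$ common pairs. Therefore $Y_{(k)}$ evaluates to
\[
 1+\frac{k}{qm}\,p_1(y)+O(m^{-2}),
\]
and the part of degree $j$ of its $n$th power tends to $q^{-j}p_1(y)^j/j!$. Now \eqref{eq:power} gives
\[
 \sum_{\rho\vdash j}w_{(m-j,\rho)}Y_\rho(y)\longrightarrow q^{-j}\sum_{\rho\vdash j}Y_\rho(y).
\]
The claim follows, because the $Y_\rho$ are linearly independent in $j$ variables.
\end{proof}

\section{Moments}\label{sec:moments}

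By \eqref{eq:expansions}, the normalized polynomial has the orthogonal decomposition
\begin{equation}\label{eq:F}
 F_G(N)=m^{(1-N)/2}\sum_{\lambda\vdash m}C_\lambda(N)\,(\Pi_\lambda u)(G).
\end{equation}
Let $F_G^{>L}$ be the part of this sum with $j(\lambda)>L$. We use repeatedly that
\[
 (z)_r=(r-1)!\,r^z\big(1/\Gamma(z)+o(1)\big)\qquad(r\to\infty),
\]
locally uniformly in $z\in\mathbb C$.

\subsection{Second moment}

\begin{proposition}\label{prop:second}
For every $N\in\mathbb C$,
\begin{equation}\label{eq:second}
 \E\abs{F_G(N)}^2\longrightarrow\frac{\pi}{\abs{\Gamma(N/2)}^2}\Big(1-\frac1q\Big)^{-\abs{N-1}^2/2}.
\end{equation}
For $\abs N\leq R$ and all $n$ and $L$, we have $\E\abs{F_G(N)}^2\leq C_R$ and $\E\abs{F_G^{>L}(N)}^2\leq C_R\,\theta^{L/2}$.
\end{proposition}
\begin{proof}
Equations \eqref{eq:wnorm} and \eqref{eq:F} give the exact formula
\begin{equation}\label{eq:exact}
 \E\abs{F_G(N)}^2=m^{1-\Rea N}\,\frac{m!}{(1/2)_m}\sum_{\lambda\vdash m}w_\lambda\,\frac{\abs{C_\lambda(N)}^2}{h_\lambda h'_\lambda}.
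\end{equation}
Write $\lambda=(m-j,\rho)$. Separating the first row, we find
\[
 C_\lambda(N)=2^{m-j}(N/2)_{m-j}\,C_\rho(N-1),\qquad h_\lambda h'_\lambda\geq(2m-2j)!\,h_\rho h'_\rho.
\]
For fixed $\rho$, the two sides of the inequality are asymptotically equal. Put
\[
 t_\rho=\frac{\abs{C_\rho(N-1)}^2}{h_\rho h'_\rho},\qquad
 B_r=\frac{\abs{(N/2)_r}^2}{r!\,(1/2)_r}=r^{\Rea N-3/2}\Big(\frac{\sqrt\pi}{\abs{\Gamma(N/2)}^2}+o(1)\Big).
\]
Then $\abs{C_\lambda(N)}^2/(h_\lambda h'_\lambda)\leq B_{m-j}\,t_\rho$, again with asymptotic equality for fixed $\rho$.

Since $m!/(1/2)_m\sim\sqrt{\pi m}$, Proposition~\ref{prop:limit} shows that the term $\lambda$ of \eqref{eq:exact} tends to $\pi q^{-j}t_\rho/\abs{\Gamma(N/2)}^2$. Since $m/(m-j)\leq j+1$, Theorem~\ref{thm:bound} shows that this term is always at most $C_R\,\theta^j(j+1)^{R+2}\,t_\rho$.

To sum over $\rho$, compute the mean of $\abs{z^{\#\mu(\sigma,\tau)}}^2$ over the matchings $\sigma$ of $2j$ points in two ways. Lemma~\ref{lem:count} gives $(\abs z^2/2)_j/(1/2)_j$. Equation \eqref{eq:expansions} gives
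\[
 \frac{j!}{(1/2)_j}\sum_{\rho\vdash j}\frac{\abs{C_\rho(z)}^2}{h_\rho h'_\rho}.
\]
With $z=N-1$, we obtain
\[
 \sum_{\rho\vdash j}t_\rho=\frac{(\abs{N-1}^2/2)_j}{j!}.
\]
This grows at most polynomially in $j$. Both bounds follow, and dominated convergence and the binomial series give \eqref{eq:second}.
\end{proof}

\subsection{Short cycles}

\begin{proposition}\label{prop:mixed}
For fixed integers $e_1,\ldots,e_L\geq0$, locally uniformly in $N$,
\begin{equation}\label{eq:mixed}
 \E\Big[F_G(N)\prod_{l=1}^LX_l(G)^{\underline{e_l}}\Big]\longrightarrow\frac{\sqrt\pi}{\Gamma(N/2)}\prod_{l=1}^L\Big(\frac{q^l+N-1}{2l}\Big)^{e_l}.
\end{equation}
\end{proposition}
\begin{proof}
By symmetry, we may replace the average over $\TT$ by one fixed $\tau\in\TT$. The product of falling factorials counts tuples of distinct cycles. Let $A$ be the union of the cycles in a tuple, and let $t=\abs A$. By Lemma~\ref{lem:count}, the tuple contributes
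\[
 N^c\,(2m)^{-t}\Big(\frac{\sqrt\pi}{\Gamma(N/2)}+o(1)\Big).
\]
If two of the cycles share a vertex, then $A$ has more edges than vertices. There are $O(n^{t-1})$ such tuples, so they are negligible.

For vertex-disjoint cycles, $c$ is the number of those that follow $\tau$ at each of their vertices. There are asymptotically $(2mq)^l/2l$ possible cycles of length $l$, and $(2m)^l/2l$ of them follow $\tau$. Each cycle of length $l$ in the tuple therefore contributes the factor $(q^l-1+N)/2l$.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\HH$ be the Hardy space of the disc $\abs N<R+1$, normed by the mean square on the boundary. The values and derivatives of a function on $\abs N\leq R$ are bounded in terms of its norm.

The $l$th factor of $U_L(N;\xi)$ has mean $1$ and absolute second moment $\exp(\abs{N-1}^2q^{-l}/2l)$. So $W_L(\cdot\,;\xi)$ is a martingale in $\HH$ that is bounded in $L^2$. It converges almost surely and in $L^2$ to a limit $W$. The second moment $\E\abs{W(N)}^2$ is the right-hand side of \eqref{eq:second}, and $\E[W(N)\prod_l\xi_l^{\underline{e_l}}]$ is the right-hand side of \eqref{eq:mixed}.

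Let $Q$ be a polynomial in finitely many cycle counts, with coefficients in $\HH$. Expand the square and apply Propositions~\ref{prop:second} and~\ref{prop:mixed}, together with the convergence of the moments of $X(G)$. This gives
\[
 \E\norm{F_G-Q(X(G))}^2\longrightarrow\E\norm{W-Q(\xi)}^2.
\]
Polynomials are dense in the $L^2$ space of the Poisson variables, so the right-hand side can be made arbitrarily small.

Now condition on $X_1=X_2=0$. This increases each of the two mean square errors by at most a bounded factor, and it turns $\xi$ and $W$ into $\xi^\circ$ and $W^\circ$. Under this conditioning, $Q(X(G))$ converges to $Q(\xi^\circ)$ in distribution and with all moments. Hence $F_G$ converges to $W^\circ$ in distribution in $\HH$, with its first and second moments.

Finally, $Q(X(G))-W_L(\cdot\,;X(G))$ converges in distribution to $Q(\xi^\circ)-W_L(\cdot\,;\xi^\circ)$. This is small in $L^2$ if $Q(\xi)$ is close to $W$ and $L$ is large, which proves the first statement of the theorem.
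\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:counts} and~\ref{cor:zeros}]
For bounded $N$ and large $l$, the logarithm of the $l$th factor of $U^\circ$ is
\[
 (N-1)\Big(\frac{\xi_l}{q^l}-\frac1{2l}\Big)+O\Big(\frac{\xi_l}{q^{2l}}\Big).
\]
Both terms have summable absolute means. So almost surely the product converges absolutely, and its only zeros are those of its factors. These lie at $N=1-q^l$ with $l\geq3$. In particular, $U^\circ(0)$ and $U^\circ(2-2k)$ are positive.

At $N_0\in\{0,2-2k\}$ we have $J(G,N_0)=0$, and therefore
\[
 J'(G,N_0)=(q!!)^n\,m^{(N_0-1)/2}\,F'_G(N_0).
\]
The derivative of $1/\Gamma(N/2)$ is $1/2$ at $N=0$ and $(-1)^{k-1}(k-1)!/2$ at $N=2-2k$. Together with \eqref{eq:martin}, this gives Corollary~\ref{cor:counts}.

Let $K$ be the disc $\abs N\leq R$ with the open $\varepsilon$-discs around the even integers $N_0\leq0$ removed. Almost surely, $W^\circ$ has no zero on $K$. So for large $L$ and then large $n$, Theorem~\ref{thm:main} gives $\abs{F_G-W_L}<\abs{W_L}$ on $K$, with probability as close to $1$ as we wish. Rouch\'e's theorem proves Corollary~\ref{cor:zeros}.
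\end{proof}

\section{Approximation}\label{sec:algorithm}

We prove Theorem~\ref{thm:algorithm} by truncating \eqref{eq:F}. Fix $N_0\in\{0,2-2k\}$, and let $\varphi(\mu)$ be the derivative of $N^{\#\mu}$ at $N_0$. Then $J'(G,N_0)/(q!!)^n$ is the mean of $\varphi$ under $\nu_G$.

The functions $\omega^\lambda$ are orthogonal in $L^2(\nu)$. Let $V_L$ be the span of those with $j(\lambda)\leq L$, and let $\varphi_L$ be the orthogonal projection of $\varphi$ onto $V_L$. The algorithm returns the mean of $\varphi_L$ under $\nu_G$, suitably rescaled.

\subsection{Accuracy}

Since $F_G(N_0)=0$ for all $G$, each orthogonal component of \eqref{eq:F} vanishes at $N_0$. So replacing $\varphi$ by $\varphi_L$ causes the relative error
\[
 (F_G^{>L})'(N_0)/F_G'(N_0).
\]
By Proposition~\ref{prop:second} and Cauchy's formula, the numerator has second moment at most $C\theta^{L/2}$. By Markov's inequality and a union bound, almost all $G$ satisfy $\abs{(F_G^{>L})'(N_0)}\leq n\theta^{L/8}$ for all $L$ at once. By Corollary~\ref{cor:counts}, almost all simple $G$ also satisfy $\abs{F'_G(N_0)}\geq1/n$. Hence some $L=O(\log(n/\varepsilon))$ is sufficient.

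If $L\geq m/3$, then listing all transition systems takes time polynomial in $n/\varepsilon$. So we assume $L<m/3$.

\subsection{Running time}

For a partition $\alpha$, define the function
\[
 D_\alpha(\mu)=\prod_l\binom{c_l(\mu)}{c_l(\alpha)}.
\]

\begin{lemma}
The functions $D_\alpha$ with $\abs\alpha\leq L$ form a basis of $V_L$.
\end{lemma}
\begin{proof}
By (Z2), the inner product of $D_\alpha$ with $\omega^\lambda$ is the coefficient of $Y_\lambda$ in $\sum_\mu\nu(\mu)D_\alpha(\mu)p_\mu$. This sum marks a collection of alternating cycles of type $\alpha$ and leaves the rest of the matching arbitrary. So it is a multiple of $p_\alpha Y_{(m-\abs\alpha)}$. By Lemma~\ref{lem:positive}, it involves only shapes with $\lambda_1\geq m-\abs\alpha$. Hence $D_\alpha\in V_L$.

The values of the $D_\alpha$ at the partitions $(m-\abs\beta,\beta)$ with $\abs\beta\leq L$ form a unitriangular matrix. So the $D_\alpha$ are independent, and their number is the dimension of $V_L$.
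\end{proof}

Each product $D_\alpha D_\beta$ is an explicit combination of functions $D_\gamma$ with $\abs\gamma\leq2L$. The means of $D_\gamma$ and of $\varphi D_\alpha$ under $\nu$ follow from \eqref{eq:count} and its derivative in $N$. So we can express $\varphi_L$ in the basis $D_\alpha$ by solving a rational linear system of size $e^{O(\sqrt L)}$.

It remains to compute the means of the $D_\alpha$ under $\nu_G$. We use the method of Patel and Regts \cite{PR}. For a set $S$ of edges of $G$, put
\[
 Z_S(t)=\frac1{\abs\TT}\sum_{\tau\in\TT}\ \prod_{\text{circuits }\gamma\subseteq S\text{ of }\tau}\big(1+t_{\abs\gamma}\big),
\]
and give $t_l$ degree $l$. The required means are the coefficients of degree at most $L$ of $Z_{E(G)}$. By M\"obius inversion,
\[
 \log Z_{E(G)}=\sum_S\psi_S,\qquad\text{where}\qquad\psi_S=\sum_{S'\subseteq S}(-1)^{\abs{S\setminus S'}}\log Z_{S'}.
\]
Since $Z_S$ is multiplicative over the components of $S$, the series $\psi_S$ vanishes unless $S$ is connected. Each of its terms comes from circuits that together cover $S$, so it has degree at least $\abs S$.

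Only connected sets with at most $L$ edges are therefore needed. There are at most $nC^L$ of them, where $C$ depends only on $k$. For each one, $\psi_S$ is computed up to degree $L$ in time $e^{O(L)}$, by listing the transitions at the vertices of $S$. This completes the proof of Theorem~\ref{thm:algorithm}.\qed

\section{Circuit lengths}\label{sec:lengths}

It suffices to prove Theorem~\ref{thm:lengths} in the pairing model. Let $\mathbb P$ be the joint law of $G$ and $\mu=\mu(G,\tau)$, where $\tau$ is uniform in $\TT$. Its second marginal is $\nu$. Let $\mathbb Q$ be the product of the two marginals, and let $f(G,\mu)=\nu_G(\mu)/\nu(\mu)$ be the density of $\mathbb P$ with respect to $\mathbb Q$.

By (Z1), the function $\omega^\lambda$ has squared norm $1/(\abs\MM d_\lambda)$ in $L^2(\nu)$. Its mean under $\nu_G$ is $(\Pi_\lambda u)(G)/d_\lambda$. Parseval's identity and \eqref{eq:wnorm} thus give $\E_{\mathbb Q}f^2=\sum_\lambda w_\lambda$. By Theorem~\ref{thm:bound} and Proposition~\ref{prop:limit},
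\begin{equation}\label{eq:chi}
 \E_{\mathbb Q}f^2\longrightarrow\sum_\rho q^{-\abs\rho}=\prod_{l\geq1}\frac1{1-q^{-l}}.
\end{equation}

Let $f_L$ be the conditional expectation of $f$ under $\mathbb Q$, given $X_l(G)$ and $c_l(\mu)$ for $l\leq L$. It is the likelihood ratio of these statistics. Repeat the count in Proposition~\ref{prop:mixed} with $N=1$. It shows that the $l$-cycles that follow $\tau$, and those that do not, are asymptotically independent Poisson in number, with means $1/2l$ and $(q^l-1)/2l$. Short circuits that repeat a vertex occur with probability $O(1/n)$.

Under $\mathbb P$, the pairs $(X_l,c_l)$ therefore converge to independent pairs $(\xi_l,\eta_l)$, where $\eta_l$ is binomial with $\xi_l$ trials and success probability $q^{-l}$. So $f_L$ converges pointwise to the product of the likelihood ratios of these pairs.

We compute the second moment of one such ratio. Let $\xi$ be Poisson with mean $\Lambda$, and let $\eta$ be binomial with parameters $\xi$ and $p$. Then
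\[
 \E\big[(1+t)^\eta e^{-\Lambda pt}\,\big|\,\xi\big]=(1+pt)^\xi e^{-\Lambda pt}.
\]
The coefficients of $t^i$ are the orthogonal polynomials of $\eta$ and of $\xi$, with squared norms $(\Lambda p)^i/i!$ and $(\Lambda p^2)^i/i!$. The conditional expectation operator thus has squared singular values $p^i$. Its kernel is the likelihood ratio, whose second moment is therefore $1/(1-p)$.

By Fatou's lemma, $\liminf_n\E_{\mathbb Q}f_L^2\geq\prod_{l\leq L}(1-q^{-l})^{-1}$. Together with \eqref{eq:chi} and $\E_{\mathbb Q}(f-f_L)^2=\E_{\mathbb Q}f^2-\E_{\mathbb Q}f_L^2$, this gives
\[
 \lim_{L\to\infty}\ \limsup_{n\to\infty}\ \E_{\mathbb Q}\abs{f-f_L}=0.
\]
So $\nu_G$ is close in mean total variation to the probability measure $f_L(G,\cdot)\,\nu$. Given $c_1,\ldots,c_L$, this measure has the same conditional law as $\nu$. Its law of $c_1,\ldots,c_L$ is their conditional law under $\mathbb P$ given $X_1,\ldots,X_L$, which converges to the product of binomial laws. This proves Theorem~\ref{thm:lengths}.\qed

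\section{Periods}\label{sec:periods}

A real polynomial is \emph{stable} if it has no zero with all variables in the upper half-plane. The Symanzik polynomial is stable, because it is the determinant of a linear combination of positive semidefinite matrices. Products of stable polynomials are stable. Differentiation, and setting a variable to a real number, turn a stable polynomial into a stable polynomial or zero \cite{Wag}.

\begin{lemma}\label{lem:newton}
Let $Q(x)=\sum_{i=0}^{2r}Q_ix^i$ have non-negative coefficients, only real zeros, and $Q_r>0$. Then
\[
 \int_0^\infty\frac{dx}{Q(x)^{1/r}}\geq\binom{2r}{r}^{1/r}Q_r^{-1/r}.
\]
\end{lemma}
\begin{proof}
By Newton's inequalities, the sequence $z_i=Q_i/\binom{2r}{i}$ is log-concave and has no internal zeros. So there is some $t>0$ with $z_i\leq z_rt^{i-r}$ for all $i$. It follows that $Q(x)\leq z_r\,t^{-r}(1+tx)^{2r}$ for $x>0$. Now use $\int_0^\infty t\,(1+tx)^{-2}dx=1$.
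\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $A_r$ be the coefficient of $x_1^r\cdots x_{2\ell}^r$ in $\Psi^{2r}$. It is shown in \cite[\S\S3 and 5]{PY} that
\[
 A_r=\frac{(2r)!}{(r!)^{2\ell}}\,\Mar(G^{[r]})>0.
\]
Put $\Phi_{2\ell}=\Psi^{2r}$, and let $\Phi_{i-1}$ be the coefficient of $x_i^r$ in $\Phi_i$. Each $\Phi_i$ is non-zero and stable. It has non-negative coefficients and degree at most $2r$ in each variable. By homogeneity, $\Phi_1=A_rx_1^r$.

For fixed positive $x_1,\ldots,x_{i-1}$, Lemma~\ref{lem:newton} applies to $\Phi_i$ as a polynomial in $x_i$. It gives
\[
 \int_0^\infty\Phi_i^{-1/r}\,dx_i\geq\binom{2r}{r}^{1/r}\Phi_{i-1}^{-1/r}.
\]
The integrand of the period is $\Phi_{2\ell}^{-1/r}$. Integrating over $x_{2\ell},\ldots,x_2$ in turn, at $x_1=1$, we obtain
\[
 \Per(G\setminus v)^r\geq\frac1{A_r}\binom{2r}{r}^{2\ell-1}=\frac1{\Mar(G^{[r]})}\Big(\frac{(2r)!}{r!}\Big)^{2\ell-2}.\qedhere
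\]
\end{proof}

\end{document}
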